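\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem~\ref{main}}
\newtheorem*{introlemma}{Lemma~\ref{descent}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Cd}{\operatorname{Cox}_{\mathrm{div}}}
\DeclareMathOperator{\Des}{Des}

\title[Reflection subgroups of odd-angled groups via descents]{Reflection subgroups of odd-angled Coxeter groups via descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felikson, Fintzen and Tumarkin determined which odd-angled Coxeter groups have a proper reflection subgroup of finite index. We give a short proof of their theorem that uses only basic properties of the length function.
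\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A subgroup generated by reflections in a Coxeter group is again a Coxeter group (Deodhar~\cite{Deodhar}, Dyer~\cite{Dyer}). Reflection subgroups of finite index are subject to strong restrictions. For instance, Felikson and Tumarkin~\cite{FT} showed that in an infinite indecomposable group their rank cannot be smaller than the rank of the group.

For odd-angled groups, the question whether a proper subgroup of this kind exists at all was settled by Felikson, Fintzen and Tumarkin~\cite{FFT}. Their answer depends only on the \emph{divisibility diagram} $\Cd(W)$. In this graph two generators $s,t$ are joined when $m_{st}<\infty$, and the edge is labeled by the least prime divisor of $m_{st}$. An edge is \emph{simple} if its label is $3$, and \emph{multiple} otherwise.

\begin{introtheorem}[\cite{FFT}]
An odd-angled Coxeter group $W$ has a proper reflection subgroup of finite index if and only if some connected component $C$ of $\Cd(W)$ satisfies one of the following conditions:
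\begin{itemize}
\item[1.] $C$ has at most one multiple edge;
\item[2.] $C$ has exactly two multiple edges, and they lie in a triangle with labels $(5,5,3)$.
\end{itemize}
\end{introtheorem}

This is \cite[Corollary~6.5]{FFT}; the components of order $1$ or $2$, listed there separately, fall under the first condition. An equivalent statement in terms of minimal forbidden subdiagrams \cite[Theorems~6.1 and~6.4]{FFT} is recovered below as Theorem~\ref{minimal}.

The difficult half of the theorem is necessity. The proof in~\cite{FFT}, which is the only one we know of, passes to special subgroups and then excludes five families of groups (two of rank $3$, two of rank $4$, and one of unbounded rank). Each family needs its own case analysis of the chambers near a longest element of a fundamental domain.

We keep from~\cite{FFT} the idea of going as far from the identity as possible, but we maximize a different quantity. We regard the fundamental domain as a subgraph of the Cayley graph, choose a set $T$ of generators, and take a farthest \emph{edge whose type lies in $T$}. For a suitable $T$, the diagram forces the lower end of this edge to have two descents. Such elements are controlled by the following lemma.

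\begin{introlemma}[Descent Lemma]
If $a$ and $c$ are distinct descents of $w$, then $c$ is the only descent of $wa$. In particular, no element has more than two descents.
\end{introlemma}

This is a form of \cite[Lemma~5.10]{FFT}, where it is derived from the classification of Coxeter decompositions of hyperbolic triangles; here it follows by a direct induction. The freedom to choose $T$, together with one consequence of the Descent Lemma (Lemma~\ref{peaks}), replaces the case analysis by four arguments of a paragraph or two each. The Davis complex, hyperbolic geometry and the reduction to special subgroups are not needed. The only results we quote are the textbook facts in Section~\ref{length}.

Section~\ref{prelim} fixes the notation and translates reflection subgroups into graphs. Section~\ref{des} contains the two lemmas on descents. In Section~\ref{examples} we prove sufficiency, using essentially the examples of~\cite{FFT}, and in Section~\ref{obstr} we obtain the obstructions that give necessity. Both forms of the criterion are assembled in Section~\ref{min}.

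\section{Preliminaries}
\label{prelim}

\subsection{Coxeter systems and diagrams}
Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $m_{st}$ is the order of $st$ for $s,t\in S$. We assume that $W$ is \emph{odd-angled}: every $m_{st}$ is odd or infinite. Thus $m_{st}\ge3$ for $s\ne t$. A \emph{reflection} is a conjugate of an element of $S$, and a \emph{reflection subgroup} is a subgroup generated by a (possibly empty) set of reflections.

The vertex set of $\Cd(W)$ is $S$, and the edge joining $s$ and $t$ is written $[st]$. Subdiagrams are always full, and we identify them with their vertex sets.

The Cayley graph of $W$ has an unoriented edge $(w,ws)$ for all $w\in W$ and $s\in S$. We call it an edge of \emph{type} $s$, or an \emph{$s$-edge}. If $s$ and $t$ are joined in $\Cd(W)$, each coset $w\langle s,t\rangle$ is a cycle of length $2m_{st}$ in the Cayley graph.

\subsection{Length and descents}
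\label{length}
Let $l$ be the length function, and let
$$\Des(w)=\{s\in S \mid l(ws)<l(w)\}$$
be the set of \emph{descents} of $w$. Recall that $l(ws)=l(w)\pm1$. We use two standard facts, see \cite[Sections~2.4 and~1.4]{BB}.

\begin{itemize}
\item[(F1)] For $J\subset S$, the pair $(\langle J\rangle,J)$ is a Coxeter system with length function $l$. Every coset $w\langle J\rangle$ has a unique element $u$ with no descent in $J$, and $l(ux)=l(u)+l(x)$ for all $x\in\langle J\rangle$.
\item[(F2)] Let $N(w)$ be the set of reflections $r$ with $l(rw)<l(w)$. If $s\notin\Des(w)$, then $N(ws)=N(w)\cup\{wsw^{-1}\}$.
\end{itemize}

For a word $s_1\cdots s_k$ we write $w\searrow s_1\cdots s_k$ if the length drops at each step of the path $w,ws_1,\dots,ws_1\cdots s_k$. An element of a dihedral group has two descents only if the group is finite and the element is the longest one. So (F1) gives, for distinct $s,t\in\Des(w)$,
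\begin{equation}
\label{dih}
m_{st}<\infty\qquad\text{and}\qquad w\searrow sts\cdots\quad(m_{st}\text{ letters}).
\end{equation}

\subsection{Reflection subgroups and graphs}
The next two lemmas are a combinatorial version of the well-known correspondence between reflection subgroups and Coxeter polytopes. The first is Schreier's method, and the second uses Dyer's minimal coset representatives~\cite{Dyer}. Labeled graphs have been applied to subgroups of Coxeter groups before, see e.g.~\cite{KS}.

\begin{defin}
Let $X$ be a connected graph whose edges have types in $S$, with at most one edge of each type at each vertex. Let $\phi$ be a type-preserving map from $X$ to the Cayley graph, with $\phi(x_0)=1$ for some vertex $x_0$. For an edge $[st]$ of $\Cd(W)$, the \emph{$st$-strings} of $X$ are the connected components that remain when all edges of types other than $s,t$ are erased. A string is \emph{trivial} if it is a single vertex.

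We call $X$ \emph{admissible} if, for every edge $[st]$, each $st$-string is either a cycle of length $2m_{st}$ or a path whose number of vertices divides $m_{st}$.
\end{defin}

We write $|X|$ for the number of vertices of $X$.

\begin{lemma}
\label{graph-group}
Let $X$ be admissible, and let $V_X$ be generated by the reflections $\phi(x)s\phi(x)^{-1}$ such that $X$ has no $s$-edge at $x$. Then $[W:V_X]=|X|$ and $W=V_X\phi(X)$.
\end{lemma}

\begin{proof}
Let $x\cdot s$ be the other end of the $s$-edge at $x$, or $x$ itself if there is no such edge. The product of the involutions $s$ and $t$ has order $m_{st}$ on an $st$-string that is a cycle. On a path with $d$ vertices it acts as a $d$-cycle. So the Coxeter relations hold, and $W$ acts on the vertices of $X$ from the right.

The types along a path from $x_0$ to $x$ spell $\phi(x)$. Hence $x_0\cdot\phi(x)=x$, the action is transitive, and $V_X$ fixes $x_0$. By definition, $V_X\phi(x)s=V_X\phi(x\cdot s)$ for all $x$ and $s$. Therefore $V_Xw=V_X\phi(x_0\cdot w)$ for all $w\in W$. This shows that $W=V_X\phi(X)$ and that $V_X$ is the whole stabilizer of $x_0$.
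\end{proof}

\begin{lemma}
\label{group-graph}
Let $V$ be a reflection subgroup, and let $P$ be the full subgraph of the Cayley graph on the set $\{w\mid N(w)\cap V=\emptyset\}$. Then $P$ is admissible and $|P|=[W:V]$. Moreover, $ws\in P$ whenever $w\in P$ and $s\in\Des(w)$.
\end{lemma}

\begin{proof}
The last assertion follows from (F2). Since $1\in P$, it implies that $P$ is connected. It also follows from (F2) that, for $w\in P$,
\begin{equation}
\label{exit}
ws\notin P\iff wsw^{-1}\in V.
\end{equation}

Let $w\in P$, and let $[st]$ be an edge. Assign to each edge $(g,gs')$ of the Cayley graph the reflection $gs'g^{-1}$. The consecutive edges of the cycle $w\langle s,t\rangle$ receive the reflections $r_i=\rho^i\,wsw^{-1}$, where $\rho=wstw^{-1}$. If no $r_i$ lies in $V$, the whole cycle lies in $P$. If $r_j\in V$, then $r_i\in V$ exactly when $i\equiv j\pmod d$, where $d$ is the least positive integer with $\rho^d\in V$. In this case $d$ divides $m_{st}$, and by~\eqref{exit} the string through $w$ is a path with $d$ vertices. So $P$ is admissible.

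By~\eqref{exit}, $V_P\subset V$. Conversely, let $gsg^{-1}\in V$ with $s\in S$. By Lemma~\ref{graph-group}, $g=vw$ with $v\in V_P$ and $w\in P$. Then $wsw^{-1}\in V$, so this reflection is a generator of $V_P$ by~\eqref{exit}, and $gsg^{-1}\in V_P$. Thus $V=V_P$ has index $|P|$.
\end{proof}

\section{Descent Lemma}
\label{des}

The results of this section use only that $m_{st}\ge3$ for $s\neq t$.

\begin{lemma}[Descent Lemma]
\label{descent}
If $a$ and $c$ are distinct descents of $w$, then $c$ is the only descent of $wa$. In particular, no element has more than two descents.
\end{lemma}

\begin{proof}
We use induction on $l(w)$. By~\eqref{dih}, $w\searrow aca$, so $c\in\Des(wa)$ and $a\in\Des(wac)$. Suppose that $wa$ has another descent $b$; clearly $b\ne a$. The induction hypothesis for $wa$ gives $\Des(wac)=\{b\}$, a contradiction. The second assertion follows because $c$ is determined by $w$ and $a$.
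\end{proof}

\begin{lemma}
\label{peaks}
Let $a$ and $c$ be distinct descents of $u$. Let $b,d\in S\setminus\{a,c\}$, possibly equal, with $m_{ab}\ge4$. Then $uab$ and $ucd$ cannot both have two descents.
\end{lemma}

\begin{proof}
Suppose they do. We apply Lemma~\ref{descent} and~\eqref{dih} repeatedly. Since $\Des(ua)=\{c\}$, one descent of $uab$ is $b$. The other one is then a descent of $ua$, so it is $c$. Now $uab\searrow bcb$ and $u\searrow aca$ give $\Des(uac)=\{a,b\}$, and hence $\Des(uaca)=\{b\}$. In the same way, $\Des(uca)=\{c,d\}$ and $\Des(ucac)=\{d\}$.

As $c\notin\Des(uaca)$, we have $m_{ac}=3$. So $uaca$ and $ucac$ are the same element $y$, and $b=d$. Finally, $uac\searrow abab$ and $uca\searrow cbc$. Thus $a,c\in\Des(yb)$ and $b\in\Des(yba)$, contrary to Lemma~\ref{descent}.
\end{proof}

\section{Construction of subgroups}
\label{examples}

In cases (ii) and (iii) below, the graphs correspond to the polytopes of \cite[Section~4]{FFT}.

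\begin{lemma}
\label{exist}
If a component $C$ of $\Cd(W)$ satisfies condition 1 or 2 of Theorem~\ref{main}, then $W$ has a proper reflection subgroup of finite index.
\end{lemma}

\begin{proof}
Call an element of $W$ even or odd according to its length. Define a set $J\subset C$ and a subgraph $X_0$ of the Cayley graph as follows.
\begin{itemize}
\item[(i)] If $C$ has no multiple edge, then $J=\emptyset$ and $X_0=\{1\}$.
\item[(ii)] If $[ab]$ is the only multiple edge, then $J=\{a,b\}$ and $X_0$ is the cycle $\langle a,b\rangle$.
\item[(iii)] If $[ab]$ and $[bc]$ have label $5$ and $[ac]$ is simple, then $J=\{a,b,c\}$ and $X_0$ is the cycle $\langle a,c\rangle$ together with the edges $(w,wb)$ for odd $w\in\langle a,c\rangle$.
\end{itemize}
Whenever an even vertex $x$ of $X_0$ lacks an edge of some type $s\in C$, attach to $x$ an $s$-edge ending at a new vertex. We denote this vertex by its image $xs$ in the Cayley graph. The resulting graph $X$ is finite and has at least two vertices. By Lemma~\ref{graph-group}, it suffices to check that $X$ is admissible.

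If $[st]$ is not in $C$, all $st$-strings are trivial. Suppose that $[st]$ is in $C$ but $\{s,t\}\not\subset J$, so that $3\mid m_{st}$. Every even vertex of $X$ has edges of both types $s$ and $t$, and no odd vertex does. So each nontrivial $st$-string has three vertices.

It remains to consider $s,t\in J$. In case (ii) the only nontrivial $ab$-string is the cycle. In case (iii), let $w$ run over the odd elements of $\langle a,c\rangle$. The nontrivial $ac$-strings are the cycle and the three-vertex paths $wba,\,wb,\,wbc$. The nontrivial $ab$-strings are the five-vertex paths
$$wba,\ wb,\ w,\ wa,\ wab,$$
and the $cb$-strings are obtained by replacing $a$ with $c$. Since $3\mid m_{ac}$, $5\mid m_{ab}$ and $5\mid m_{bc}$, the graph $X$ is admissible.
\end{proof}

\section{Obstructions to finite index reflection subgroups}
\label{obstr}

In this section $V$ is a proper reflection subgroup of finite index, and $P$ is its graph from Lemma~\ref{group-graph}. Thus $P$ is finite and has at least one edge. Let $C$ be a component of $\Cd(W)$ containing the type of some edge of $P$.

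\subsection{Top edges}
Let $[st]$ be an edge of $C$. An $st$-string of $P$ that is a cycle has $m_{st}$ edges of each type. Any other $st$-string has $d$ vertices for some divisor $d$ of $m_{st}$. As $d$ is odd, it has $(d-1)/2$ edges of each type. This has two consequences.
\begin{itemize}
\item[(S1)] Every $s$-edge of $P$ shares a vertex with a $t$-edge of $P$.
\item[(S2)] If $[st]$ is multiple, every nontrivial $st$-string has at least two edges of each type. It can have exactly two edges of one type only if $[st]$ has label $5$.
\end{itemize}
By (S1), $P$ has edges of every type in $C$, so the following definition makes sense.

\begin{defin}
Fix a nonempty subset $T\subset C$. Let $M$ be the largest length of an end of an edge of $P$ with type in $T$. A \emph{top edge} is an edge $(u,us)$ of $P$ with $s\in T$, $l(u)=M-1$ and $l(us)=M$. We always write its lower end first.
\end{defin}

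\begin{lemma}
\label{top}
Let $(u,us)$ be a top edge.
\begin{itemize}
\item[(a)] If $[st]$ is multiple, then $t\in\Des(u)$.
\item[(b)] If $t\in T$ is joined to $s$, then $t\in\Des(u)$ or $(u,ut)$ is a top edge.
\item[(c)] If $s$ is joined to both ends of a multiple edge $[ab]$, then $a\in\Des(u)$ or $b\in\Des(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\notin\Des(u)$ be joined to $s$. By (F1), $l(uts)=l(ust)=M+1$, so neither $uts$ nor $ust$ is an end of an edge of $P$ with type in $T$. Hence $(u,us)$ is the only $s$-edge of its $st$-string, and $[st]$ is simple by (S2). This proves (a). If $t\in T$, then $(us,ust)$ is not an edge of $P$. By (S1), $(u,ut)$ is one, which proves (b).

For (c), suppose that $a,b\notin\Des(u)$. By (S1), some $v\in\{u,us\}$ lies on a nontrivial $ab$-string. By (S2), this string has at least five vertices, so it extends two steps from $v$ in some direction. Exchanging $a$ and $b$ if necessary, we may assume that $(va,vab)$ is an edge of $P$. By (S1), $vas$ or $vab$ is an end of an $s$-edge of $P$. But (F1) with $J=\{s,a,b\}$ shows that both elements have length at least $l(u)+2=M+1$, a contradiction.
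\end{proof}

The five elements in the next proof play the role of the symmetric $5$-tuples of \cite[Section~5.3]{FFT}.

\begin{lemma}
\label{five}
Let $u$ be the lower end of a top edge, and let $a,c$ be distinct descents of $u$. Let $[ab]$ be a multiple edge with $b\ne c$.
\begin{itemize}
\item[(a)] If $b\in T$, then $[ab]$ has label $5$.
\item[(b)] If $a\in T$, then $(uab,uaba)$ is a top edge.
\end{itemize}
\end{lemma}

\begin{proof}
The element $v=ua$ lies in $P$ by Lemma~\ref{group-graph}, so the $ab$-string through $v$ is nontrivial. We have $l(v)=M-2$, and $\Des(v)=\{c\}$ by Lemma~\ref{descent}. By (F1), the elements of $v\langle a,b\rangle$ of length at most $M$ form the path
$$vab,\ va,\ v,\ vb,\ vba,$$
with lengths $M,M-1,M-2,M-1,M$. This path has two edges of each type, and it contains all edges of the string whose type is in $T$. So (a) follows from (S2). If $a\in T$, then (S2) forces both $a$-edges of the path to lie in $P$. One of them is $(vb,vba)=(uab,uaba)$.
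\end{proof}

\subsection{Multiple edges with a common vertex}

\begin{lemma}
\label{common}
No vertex of $C$ lies on three multiple edges. If $[ab]$ and $[bc]$ are distinct multiple edges of $C$, then both have label $5$, and $a,c$ are joined by a simple edge.
\end{lemma}

\begin{proof}
Let $b\in C$. Take $T=\{b\}$ and a top edge $(u,ub)$. By Lemma~\ref{top}(a), each multiple edge $[bt]$ gives a descent $t$ of $u$, so there are at most two of them. If $[ab]$ and $[bc]$ are two such edges, then $a$ and $c$ are joined by~\eqref{dih}, and $[ab]$, $[bc]$ have label $5$ by Lemma~\ref{five}(a).

Suppose that $[ac]$ is multiple, and now take $T=\{a,b,c\}$. By Lemma~\ref{top}(a), the lower end of every top edge has two descents, namely the elements of $T$ other than the type of the edge. By symmetry we may assume that there is a top edge $(u,ub)$, so that $\Des(u)=\{a,c\}$. By Lemma~\ref{five}(b), $uab$ and $ucb$ are lower ends of top edges as well. Hence both have two descents, contrary to Lemma~\ref{peaks}.
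\end{proof}

\subsection{Disjoint multiple edges}

\begin{lemma}
\label{disjoint}
Any two multiple edges of $C$ have a common vertex.
\end{lemma}

\begin{proof}
Suppose that $E$ and $F$ are disjoint multiple edges of $C$.

\medskip
\noindent
{\bf Case 1:} some edge joins $E$ to $F$.

Let $T$ be the set of ends of all edges joining $E$ to $F$. We claim that for every top edge $(u,us)$, the element $u$ has a descent in $E$ and a descent in $F$. We may assume that $s\in E$. Then Lemma~\ref{top}(a) gives a descent in $E$. Further, $s$ is joined to some $t\in F\cap T$. By Lemma~\ref{top}(b), either $t\in\Des(u)$ or $(u,ut)$ is a top edge. In the latter case Lemma~\ref{top}(a) gives a descent in $F$. This proves the claim.

Fix such an element $u$, and write $E=[ab]$, $F=[cd]$ so that $\Des(u)=\{a,c\}$. By~\eqref{dih}, $a$ and $c$ are joined, so both lie in $T$. By Lemma~\ref{five}(b), $uab$ and $ucd$ are lower ends of top edges. By the claim both have two descents, contrary to Lemma~\ref{peaks}.

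\medskip
\noindent
{\bf Case 2:} no edge joins $E$ to $F$.

Write $E=[s_1s_2]$ and $F=[s_{n-1}s_n]$, where $s_2,\dots,s_{n-1}$ is a shortest path from $E$ to $F$ and $n\ge5$. Since the path is shortest, the only possible edges between non-consecutive vertices of $s_1,\dots,s_n$ are $[s_1s_3]$ and $[s_{n-2}s_n]$. Put
$$T=\{s_i\mid 1<i<n,\ \ s_{i-1}\text{ and }s_{i+1}\text{ are not joined}\}.$$
Then $T$ contains $s_3,\dots,s_{n-2}$. Moreover, if $s_i\in T$ and $p<i<q$, then $s_p$ and $s_q$ are not joined.

Take a top edge $(u,us_i)$, and let $j\le i$ be the least index for which $(u,us_j)$ is a top edge. There are three possibilities: $j=2$; or $s_{j-1}\in T$; or $j=3$ and $s_3$ is joined to $s_1$. Parts (a), (b) and (c) of Lemma~\ref{top}, respectively, give a descent $s_p$ of $u$ with $p<j\le i$. By symmetry, $u$ also has a descent $s_q$ with $q>i$. These two descents are not joined, which contradicts~\eqref{dih}.
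\end{proof}

\section{The criterion and the minimal diagrams}
\label{min}

\begin{theorem}[\cite{FFT}]
\label{main}
An odd-angled Coxeter group $W$ has a proper reflection subgroup of finite index if and only if some connected component $C$ of $\Cd(W)$ satisfies one of the following conditions:
\begin{itemize}
\item[1.] $C$ has at most one multiple edge;
\item[2.] $C$ has exactly two multiple edges, and they lie in a triangle with labels $(5,5,3)$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{exist}. For necessity, take $C$ as in Section~\ref{obstr}, and suppose that it has at least two multiple edges. By Lemmas~\ref{disjoint} and~\ref{common}, two of them have the form $[ab]$, $[bc]$, with labels $5$ and with $[ac]$ simple. By the same lemmas, a third multiple edge would meet both of these and avoid $b$. It would therefore be $[ac]$, which is simple.
\end{proof}

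Finally, we restate the criterion in terms of subdiagrams. Call a connected diagram \emph{good} if it satisfies condition 1 or 2, and \emph{bad} otherwise.

\begin{table}[ht]
\caption{Minimal bad diagrams}
\label{list}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|p{0.68\linewidth}|}
\hline
 & vertices & edges\\
\hline
I & $a,b,c$ & $[ab]$, $[bc]$ multiple; $[ac]$ arbitrary or absent; the triangle $(5,5,3)$ is excluded\\
\hline
II & $a,b,c,d$ & $[ab]$, $[cd]$ multiple; $[bc]$ simple; each of $[ac]$, $[ad]$, $[bd]$ simple or absent\\
\hline
III & $a,b,c,d$ & $[ab]$, $[bc]$, $[cd]$ labeled $5$; $[ac]$, $[bd]$ simple; $[ad]$ simple, labeled $5$, or absent\\
\hline
IV & $a,b,c,d$ & $[ab]$, $[ac]$, $[ad]$ labeled $5$; $[bc]$, $[bd]$, $[cd]$ simple\\
\hline
V & $s_1,\dots,s_n$ & $n\ge5$; $[s_1s_2]$, $[s_{n-1}s_n]$ multiple; the other $[s_is_{i+1}]$ simple; each of $[s_1s_3]$, $[s_{n-2}s_n]$ simple or absent; no further edges\\
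\hline
\end{tabular}
\end{table}

\begin{theorem}[\cite{FFT}]
\label{minimal}
The bad diagrams that are minimal by inclusion are those of Table~\ref{list}. An odd-angled Coxeter group $W$ has no proper reflection subgroup of finite index exactly when every component of $\Cd(W)$ has a subdiagram from this table.
\end{theorem}

\begin{proof}
A connected subdiagram of a good diagram is good. Each diagram in the table is bad. Its proper connected subdiagrams are good, since each of them has at most one multiple edge or is the triangle $(5,5,3)$. In view of Theorem~\ref{main}, it remains to find a diagram from the table in every bad diagram $C$.

If $C$ contains no diagram I, then any two multiple edges with a common vertex span a triangle $(5,5,3)$. Three multiple edges at one vertex then span a diagram IV, so we may assume that there is no such vertex. As in the proof of Theorem~\ref{main}, $C$ would be good if its multiple edges met pairwise. So we can choose disjoint multiple edges $E,F$ at the least possible distance.

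Suppose that this distance is $1$. If all edges between $E$ and $F$ are simple, then $E\cup F$ is a diagram II. Otherwise it contains a path of three multiple edges, and the condition on triangles makes it a diagram III.

If the distance is at least $2$, consider the subdiagram spanned by $E$, $F$ and a shortest path between them. Its possible edges were listed in Case 2 of the proof of Lemma~\ref{disjoint}. Each edge other than $E$ and $F$ is disjoint from one of these two, and is closer to it than they are to each other. Hence it is simple, and we obtain a diagram V.
\end{proof}

\end{document}
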